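\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Av}{\operatorname{Av}}

\title{\sc Productive Specifications by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Combinatorial Exploration rests on a theorem of Albert, Bean, Claesson, Nadeau, Pantone, and Ulfarsson: a combinatorial specification built from productive strategies determines the counting sequences of all of its sets. We give a short proof directly from the definitions. Once the sets are sorted lexicographically by their counting sequences, each equation of the specification expresses one unknown in terms of earlier ones, so there is only one solution.
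\end{abstract}

\section{Introduction}

Many families of combinatorial objects are counted by cutting them into pieces and turning the cuts into recurrences. Correct recurrences can still be useless, because they may be circular. A person who finds a decomposition by hand will usually notice this. A program that assembles one from millions of candidate rules needs a guarantee.

Flajolet and Sedgewick~\cite{FS} develop recursive specifications over a standard stock of constructions. In the setting of species, the implicit species theorem of Joyal~\cite{Joyal} gives conditions for a system to have a unique solution. It was extended by Pivoteau, Salvy, and Soria~\cite{PSS}, whose criteria involve the nilpotence of a Jacobian matrix. The \emph{Combinatorial Exploration} framework of Albert, Bean, Claesson, Nadeau, Pantone, and Ulfarsson~\cite{CE}, recently applied to involutions by Bean, Guttmann, and Pantone~\cite{BGP}, allows arbitrary counting formulas. Its central result~\cite[Theorem 4.3]{CE} is that two conditions, checked on each strategy separately, guarantee a unique solution.\footnote{Numbering and descriptions of proofs refer to the arXiv text of~\cite{CE}.}

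The only proof we know is the original one, which passes through an infinite \emph{reliance graph} and has two parts. The first~\cite[Theorem 4.1]{CE} assumes that this graph has no infinite walk, uses the argument of K\H{o}nig's lemma to give each vertex a finite rank, and considers a disagreement of least rank between two solutions. The second~\cite[Theorem 4.2]{CE} extracts a cycle from a hypothetical infinite walk, shows that the cycle stays at one size, and obtains a contradiction from a chain of inequalities around it.

Our observation is that the counting sequences themselves already order the unknowns correctly. This removes the graph, the compactness argument, the ranks, and the analysis of cycles, and leaves one induction. Two ingredients are shared with~\cite{CE}: counting sequences decrease along reliances at a fixed size, and a counting function with correct inputs has a correct output. Proving termination by a decreasing quantity in a well-ordered set is a classical device; see Floyd~\cite{Floyd}.

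Section~\ref{sec:defs} contains the definitions, and Section~\ref{sec:main} contains the theorem and its entire proof. Section~\ref{sec:graphs} recovers the two intermediate theorems of~\cite{CE} and a counting algorithm. Section~\ref{sec:final} comments on the hypotheses.

\section{Strategies and Specifications}
\label{sec:defs}

The notions in this section come from~\cite[Sections 3 and 4]{CE}. Let $\N=\{0,1,2,\ldots\}$. A \emph{combinatorial set} $\cA$ is a set whose objects have sizes in $\N$, such that the set $\cA_n$ of objects of size $n$ is finite for every $n$. Its \emph{counting sequence} is $(|\cA_0|,|\cA_1|,\ldots)$.

\subsection{Combinatorial Strategies}

Informally, a strategy says how to split a set, which counts of the pieces are needed, and how to combine them.

\begin{definition}
For $m\geq0$, an $m$-ary \emph{strategy} $S$ is given by the following data.
\begin{enumerate}
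\item A \emph{decomposition function}, which either does not apply to a combinatorial set $\cA$ or assigns to it combinatorial sets $\cC^{(1)},\ldots,\cC^{(m)}$. In the second case we obtain the \emph{rule}
\[
\cA\xleftarrow{S}(\cC^{(1)},\ldots,\cC^{(m)}),
\]
with \emph{parent} $\cA$ and \emph{children} $\cC^{(1)},\ldots,\cC^{(m)}$.
\item A \emph{reliance profile} $r^{(1)},\ldots,r^{(m)}:\N\to\Z$. In the rule above, $\cA_n$ \emph{relies on} $\cC^{(t)}_j$ when $0\leq j\leq r^{(t)}(n)$.
\item \emph{Counting functions} $c_{S,(n)}$ for $n\in\N$, with arguments and values in $\N$, such that every rule of $S$ satisfies
\begin{equation}
\label{eq:count}
|\cA_n|=c_{S,(n)}\Bigl(\bigl(|\cC^{(1)}_j|\bigr)_{0\leq j\leq r^{(1)}(n)},\ \ldots,\ \bigl(|\cC^{(m)}_j|\bigr)_{0\leq j\leq r^{(m)}(n)}\Bigr).
\end{equation}
\end{enumerate}
\end{definition}

The lists in~\eqref{eq:count} may be empty. When $m=0$ the right-hand side is a constant, and the rule records a counting sequence that is already known.

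\subsection{Combinatorial Specifications}

A \emph{specification} $P$ on combinatorial sets $\cB^{(1)},\ldots,\cB^{(N)}$ consists of $N$ rules, one with each $\cB^{(i)}$ as parent, all of whose children are among these sets. The \emph{proof trees} of~\cite{CE} are specifications drawn as trees.

Introduce an unknown $b^{(i)}_n$ for each $1\leq i\leq N$ and $n\in\N$. The \emph{equation for $b^{(i)}_n$} is obtained by writing~\eqref{eq:count} for the rule with parent $\cB^{(i)}$ and replacing every $|\cB^{(k)}_j|$ by $b^{(k)}_j$. Thus $b^{(k)}_j$ is an argument on its right-hand side exactly when $\cB^{(i)}_n$ relies on $\cB^{(k)}_j$.

\begin{definition}
The specification $P$ is \emph{productive} if these equations have exactly one solution in $(\C^{\N})^N$.
\end{definition}

To make sense of complex solutions, one may extend the counting functions in any way to some or all complex arguments. The choice does not matter, since our proofs only evaluate them at natural numbers.

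\begin{example}
\label{ex:132}
Let $\cC=\Av(132)$ be the set of $132$-avoiding permutations, let $\cE$ contain only the empty permutation, and let $\cD=\cC\smallsetminus\cE$. Splitting a nonempty permutation at its maximum gives a specification with rules $\cC\leftarrow(\cE,\cD)$, $\cD\leftarrow(\cC,\cC)$, and $\cE\leftarrow()$. Its equations are
\[
c_n=e_n+d_n,\qquad d_n=\sum_{j=0}^{n-1}c_jc_{n-1-j},\qquad e_n=\begin{cases}1,&n=0,\\0,&n>0.\end{cases}
\]
The reliance profiles of the first two rules are $(n,n)$ and $(n-1,n-1)$.
\end{example}

\section{Productive Specifications}
\label{sec:main}

A specification need not be productive. Two rules that merely declare $\cA$ and $\cB$ equinumerous give the equations $a_n=b_n$ and $b_n=a_n$, which determine nothing. The following conditions~\cite[Definition 4.2]{CE} are designed to exclude such behavior.

\subsection{Productive Strategies}

\begin{definition}
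A strategy is \emph{productive} if, in each of its rules, the parent $\cA$ and every child $\cC$ satisfy the following conditions.
\begin{enumerate}
\item Whenever $\cA_n$ relies on $\cC_j$, we have $j\leq n$.
\item If $\cA_n$ relies on $\cC_n$ for some $n$, then $|\cC_\ell|\leq|\cA_\ell|$ for every $\ell\in\N$, and the inequality is strict for at least one $\ell$.
\end{enumerate}
\end{definition}

Recall that the \emph{lexicographic order} compares two distinct sequences at the first position where they differ. It is a total order.

\begin{theorem}[{\cite[Theorem 4.3]{CE}}]
\label{thm:main}
A specification whose rules all come from productive strategies is productive. Its unique solution is $b^{(i)}_n=|\cB^{(i)}_n|$.
\end{theorem}

\begin{proof}
Number the sets $\cB^{(1)},\ldots,\cB^{(N)}$ so that their counting sequences are in weakly increasing lexicographic order, and list the unknowns as
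\begin{equation}
\label{eq:list}
b^{(1)}_0,\ldots,b^{(N)}_0,\quad b^{(1)}_1,\ldots,b^{(N)}_1,\quad b^{(1)}_2,\ldots,b^{(N)}_2,\quad\ldots.
\end{equation}
Suppose that $b^{(k)}_j$ is an argument on the right-hand side of the equation for $b^{(i)}_n$. Condition~1 gives $j\leq n$. If $j=n$, then Condition~2 makes the counting sequence of $\cB^{(k)}$ lexicographically strictly smaller than that of $\cB^{(i)}$, so $k<i$. Hence every equation expresses its unknown in terms of unknowns that come earlier in~\eqref{eq:list}.

By~\eqref{eq:count}, the true counts are a solution. If any solution agrees with the true counts before $b^{(i)}_n$, then the equation for $b^{(i)}_n$ and~\eqref{eq:count} show that it agrees at $b^{(i)}_n$ too. By strong induction along~\eqref{eq:list}, it agrees everywhere.
\end{proof}

There is no circularity in sorting by the sequences that we hope to compute. The sets are given, so their counting sequences exist, and the proof needs only the existence of the numbering.

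In Example~\ref{ex:132}, the counting sequences of $\cD$, $\cE$, and $\cC$ begin $(0,1)$, $(1,0)$, and $(1,1)$. The list~\eqref{eq:list} is therefore $d_0,e_0,c_0,d_1,e_1,c_1,\ldots$, and the equations can indeed be solved in this order.

\subsection{Equivalence Classes}

In~\cite[Section 4.3]{CE}, the symbols of a specification are also allowed to stand for classes of sets that are known to be equinumerous. Each class has a single counting sequence. Since~\eqref{eq:count} and Conditions~1 and~2 involve only counting sequences and reliance profiles, Theorem~\ref{thm:main} and its proof apply to such specifications without change.

\begin{example}
The specification for $\Av(1243,1342,2143)$ in~\cite[Section 6.4]{CE} has nine symbols, three of which are such classes. Below, each symbol is named by its generating function, and the rows are sorted as in the proof. In a product, the size $n$ count of one factor is needed at size $n$ only if every other factor has an object of size $0$.
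\[
\begin{array}{l|l|l}
\text{rule}&\text{first terms}&\text{relies at the same size on}\\\hline
E_5=T_7E_3T_9T_{10}&0,0,1,5&\\
T_9=x&0,1,0,0&\\
T_4=x/(1-x)&0,1,1,1&\\
E_3=T_4+E_5&0,1,2,6&T_4,\ E_5\\
E_{11}=E_3T_{10}&0,1,3,9&E_3\\
T_2=1&1,0,0,0&\\
T_{10}=1/(1-x)&1,1,1,1&\\
T_1=T_2+E_3&1,1,2,6&T_2,\ E_3\\
T_7=T_1+E_{11}&1,2,5,15&T_1,\ E_{11}
\end{array}
\]
Every entry in the last column refers to a higher row.
\end{example}

\section{Reliance Graphs and Counting}
\label{sec:graphs}

Nothing in this section is needed for Theorem~\ref{thm:main}. We include it to show that the other conclusions of the original argument are still available.

The \emph{reliance graph} of a specification has the unknowns as its vertices, with an edge from $b^{(i)}_n$ to each argument on the right-hand side of its equation. Part~1 below is a quantitative form of~\cite[Theorem 4.2]{CE}. Part~2 shows that one can compute the counts without knowing the sorted order.

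\begin{corollary}
Let $P$ be a specification on $N$ sets whose rules come from productive strategies, and let $n\in\N$.
\begin{enumerate}
\item Every directed walk in the reliance graph that starts at $b^{(i)}_n$ has fewer than $(n+1)N$ edges.
\item All counts of size at most $n$ are obtained with $(n+1)N$ evaluations of counting functions, by repeatedly evaluating any remaining unknown of size at most $n$ whose arguments have all been evaluated.
\end{enumerate}
\end{corollary}

\begin{proof}
The unknowns of size at most $n$ are the first $(n+1)N$ entries of~\eqref{eq:list}, and every edge leads to an earlier entry. This proves Part~1. The procedure in Part~2 cannot stall, because the earliest remaining unknown is always eligible, and the values it produces are correct by~\eqref{eq:count}.
\end{proof}

The other intermediate theorem makes no assumption on the strategies. It can also be proved without ranks or K\H{o}nig's lemma.

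\begin{proposition}[{\cite[Theorem 4.1]{CE}}]
A specification whose reliance graph has no infinite directed walk is productive.
\end{proposition}

\begin{proof}
The true counts are a solution. Given any solution, call a vertex \emph{wrong} if its value is not the true count. By~\eqref{eq:count}, every wrong vertex has an edge to a wrong vertex. A wrong vertex would therefore start an infinite walk, so there is none.
\end{proof}

\section{Final Notes}
\label{sec:final}

We close with three comments on the scope of Theorem~\ref{thm:main}.

\begin{enumerate}
\item The proof uses less than the theorem assumes. The two conditions are needed only for the rules that occur in the specification. Moreover, the conclusion of Condition~2 can be weakened to the requirement that the counting sequence of the child be lexicographically strictly smaller than that of the parent. After their first difference, the two sequences may compare in any way.

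\item The finiteness of the specification, which is also assumed in~\cite{CE}, is what lets us sort the sets into a list. It cannot be dropped. For $k\in\N$, let $\cW^{(k)}$ be the set of words of length at least $k$ over a single letter $a$. The disjoint unions $\cW^{(k)}\leftarrow(\{a^k\},\cW^{(k+1)})$, together with the rules $\{a^k\}\leftarrow()$, satisfy Conditions~1 and~2. They give the equations
\[
w^{(k)}_n=w^{(k+1)}_n+\begin{cases}1,&n=k,\\0,&n\neq k,\end{cases}
\]
and adding $1$ to every $w^{(k)}_n$ turns one solution into another.

\item Specifications with catalytic variables and combinatorial forests are mentioned in~\cite{CE} as extensions of the framework. They lie outside the productivity theorem there, and we make no claim about them here.
\end{enumerate}

\end{document}
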